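\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\usepackage{anysize}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Wedges and Conjugacy on the Pseudoarc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bice and Malicki that the autohomeomorphism group of the pseudoarc has a dense conjugacy class. Two autohomeomorphisms, glued together at fixed points, form a single autohomeomorphism of a chainable continuum. Any sufficiently good approximate lift of this to the pseudoarc has conjugates close to both. The classical facts that we use are also proved, directly from the definition of the pseudoarc.
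\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A homeomorphism of a compact metric space has a dense conjugacy class when it can imitate every other homeomorphism, to any accuracy, after a change of coordinates. By a standard Baire category argument (see \cite{GW,KR}), such a homeomorphism exists as soon as any two given homeomorphisms can be imitated, to any given accuracy, by a third. On the Cantor space one simply takes their disjoint union. On a connected space it is less clear how to put two systems side by side.

For the pseudoarc $P$, the existence of a dense conjugacy class was conjectured by Kwiatkowska, who proved the analogous statement for involutions and noted that the attempts on the general case were flawed \cite{Kw}. Bice and Malicki \cite{BM} confirmed the conjecture. They encode homeomorphisms by sequences of relations between finite graphs, reduce the problem to the directedness of a category of digraphs, and then interlace two digraphs on a long path. Po\'or and Solecki \cite{PS} found another proof, which also handles tuples of homeomorphisms. It rests on a comparison of two topologies on the automorphism group of the projective Fra\"iss\'e limit from \cite{IS}, together with a joint projection property for finite structures. General combinatorial criteria for dense and comeagre conjugacy classes have since been given by Malicki \cite{Ma}.

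Our observation is that no finite encoding of homeomorphisms is needed, because the disjoint union can be replaced by a wedge. Any two autohomeomorphisms $f_0$ and $f_1$ of $P$ have fixed points \cite{Ha}. Gluing two copies of $P$ at these points yields a continuum $W$ and an autohomeomorphism $g$ of $W$ having both $f_0$ and $f_1$ as factors. Every point of $P$ is an end point \cite{Bi3}, so $W$ is still chainable. The projective homogeneity of $P$ \cite{IS} then lets us lift $g$ approximately to $P$ and replace the two resulting factor maps by homeomorphisms.

A reader who accepts these three facts can go straight to \S\ref{Dense}, where the argument takes less than a page. Everything before that consists of proofs of the three facts, included so that the paper depends only on elementary general topology. Bing's theorems on uniqueness and homogeneity, which are also reproved in \cite{BM}, come out along the way. We claim no novelty for this classical material, and we indicate the origins of the arguments as we go. What appears to be new is the gluing at fixed points. Its nearest precursor known to us is a lemma of Solecki in \cite[\S2]{Kw}, where a finite form of the fixed point property is used to unfold a symmetric relation into a reflection. As tuples need not have common fixed points, we do not recover the stronger results of \cite{PS}.

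\section{Chainable Continua}

\subsection{Preliminaries}

All maps, and in particular all surjections, are continuous, and composition is written as juxtaposition. We write $d$ both for the metric on a space and for the supremum metric on maps into it, and we set $I=[0,1]$. A \emph{continuum} is a non-empty connected compact metric space. It is \emph{non-degenerate} if it has more than one point, in which case the normalised distance from any point maps it onto $I$.

By a \emph{chain} of a compact metric space $X$ we mean a cover $C_1,\ldots,C_n$ of $X$ by open sets, called \emph{links}, such that
\[|i-j|>1\qquad\Rightarrow\qquad C_i\cap C_j=\emptyset.\]
We allow empty links. When $X$ is connected, discarding them leaves a chain in the usual sense. A \emph{$\delta$-chain} is one whose links have diameter less than $\delta$, and a continuum is \emph{chainable} if it has a $\delta$-chain for every $\delta>0$.

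A \emph{$\delta$-map} on $X$ is a map $u:X\rightarrow I$ whose fibres have diameter less than $\delta$. Compactness then provides $\eta>0$ such that
\begin{equation}\label{Eta}
|u(x)-u(x')|\leq\eta\qquad\Rightarrow\qquad d(x,x')<\delta.
\end{equation}

We will use the \emph{cut wire theorem} \cite[Theorem 5.2]{Na}: if $A$ and $B$ are closed subsets of a compact metric space and no component meets both, then some clopen set contains $A$ and misses $B$. It follows that the union of the components meeting $A$ is the intersection of the clopen sets containing $A$.

\subsection{Maps to the Interval}

We start with the usual passage from chains to $\delta$-maps.

\begin{lemma}\label{Factor}
For any chainable continuum $Y$, surjection $q:Y\rightarrow I$ and $\delta>0$, there are a surjective $\delta$-map $u:Y\rightarrow I$ and a surjection $\phi:I\rightarrow I$ with $d(q,\phi u)<\delta$.
\end{lemma}

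\begin{proof}
Pick $a,b\in Y$ with $q(a)=0$ and $q(b)=1$. Take a $\delta$-chain $C_1,\ldots,C_n$ with non-empty links, fine enough that each $q[C_i]$ has diameter less than $\delta$ and no link contains both $a$ and $b$. Choose $y_i\in C_i$, taking $y_i\in\{a,b\}$ whenever possible. Let $(\lambda_i)$ be a partition of unity subordinate to the chain, and set $u=\sum_ii\lambda_i$. Let $\phi:[1,n]\rightarrow I$ interpolate linearly between the values $\phi(i)=q(y_i)$.

At each $y\in Y$ at most two of the $\lambda_i$ are non-zero, and their indices are consecutive. Hence $y\in C_{\lfloor u(y)\rfloor}$ and $\phi u=\sum_iq(y_i)\lambda_i$. So the fibres of $u$ have diameter less than $\delta$, $d(q,\phi u)<\delta$, $\phi u(a)=0$ and $\phi u(b)=1$. Finally, restrict $\phi$ to the non-degenerate interval $u[Y]$ and rescale this interval to $I$.
\end{proof}

This already gives the first of the three facts, which is due to Hamilton \cite{Ha}.

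\begin{proposition}\label{Fixed}
Every map $f$ from a non-degenerate chainable continuum $Y$ to itself has a fixed point.
\end{proposition}

\begin{proof}
Given $\delta>0$, take a surjective $\delta$-map $u:Y\rightarrow I$. The function $u-uf$ is non-positive where $u=0$ and non-negative where $u=1$, so it vanishes at some $y$. Then $d(y,f(y))<\delta$. As $\delta$ was arbitrary, compactness yields a fixed point.
\end{proof}

A \emph{lap} of a piecewise linear map on $I$ is a maximal interval on which it is monotone. A \emph{zigzag} is a piecewise linear map $z:I\rightarrow I$ that increases strictly from $0$ to $b$, decreases strictly to $a$ and then increases strictly to $1$, for some $0<a<b<1$. Zigzags play the role of the simple folds in \cite{HO} and the snakes in \cite{BM}.

\begin{lemma}\label{Zigzag}
For every surjection $\phi:I\rightarrow I$ there is a surjection $\psi:I\rightarrow I$ such that $\phi\psi$ is a uniform limit of compositions of zigzags and increasing homeomorphisms.
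\end{lemma}

\begin{proof}
Choose any surjection $\psi$ with $\phi\psi(0)=0$ and $\phi\psi(1)=1$. Then $\phi\psi$ is a uniform limit of piecewise linear maps $w:I\rightarrow I$ that fix $0$ and $1$ and take distinct values at their breakpoints, among which we count $0$ and $1$. We decompose each such $w$ by induction on its number of laps. If there is only one, then $w$ is an increasing homeomorphism.

Otherwise take a lap $[t_1,t_2]$ whose image is shortest. It is not the first lap, as the image of the first properly contains that of the second. Likewise it is not the last. The neighbouring laps $[t_0,t_1]$ and $[t_2,t_3]$ have images at least as long, so the sequence $w(t_0),w(t_2),w(t_1),w(t_3)$ is strictly monotone. Let $v$ be affine on $J=[t_0,t_3]$ and agree with $w$ outside $(t_0,t_3)$. Then $v$ is a map of the same kind with two fewer laps. Moreover $w=vz$, where $z$ is the zigzag given by $(v|_J)^{-1}w$ on $J$ and by the identity elsewhere.
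\end{proof}

\section{The Pseudoarc}

A continuum is \emph{hereditarily indecomposable} if, of any two intersecting subcontinua, one contains the other. A \emph{pseudoarc} is a non-degenerate chainable hereditarily indecomposable continuum. From now on $P$ is any pseudoarc and $H$ is its autohomeomorphism group, which is a Polish group in the topology of uniform convergence.

\subsection{End Points}

The second fact is Bing's result \cite{Bi3} that every point of $P$ is an end point. The induction below is modelled on the combinatorial version of Bing's argument in \cite[\S4.2]{BM}.

\begin{proposition}\label{End}
For every $x\in P$ and $\delta>0$, there is a $\delta$-chain of $P$ in which only the first link contains $x$.
\end{proposition}

\begin{proof}
We show by induction on $n$ that, for closed $X\subseteq P$ containing $x$, every chain $C_1,\ldots,C_n$ of $X$ is refined by a chain of $X$ whose first link contains $x$. This suffices, since $x$ can then be deleted from the other links.

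If $x\in C_1\cup C_n$, take the given chain or its reverse. Otherwise $n\geq3$, and $X\setminus(C_2\cup\ldots\cup C_{n-1})$ is the union of closed sets $A\subseteq C_1$ and $B\subseteq C_n$. Choose $U\supseteq A$ and $V\supseteq B$ open in $X$ with $\overline{U}\subseteq C_1$ and $\overline{V}\subseteq C_n$. One of the components of $x$ in $X\setminus U$ and in $X\setminus V$ contains the other. Reversing the chain if necessary, we may assume the former lies in the latter and therefore misses $B$. The cut wire theorem then gives a clopen subset $Y$ of $X\setminus U$ that contains $x$ and misses $B$. Thus the traces on $Y$ of
\[C_1,\ C_2\setminus\overline{U},\ C_3,\ \ldots,\ C_{n-1}\]
form a chain of $Y$. By induction it is refined by a chain $D_1,\ldots,D_m$ of $Y$ with $x\in D_1$. Appending an empty link if necessary, we have a least $k$ with $D_k\subseteq C_1$, and $k>1$ as $x\notin C_1$. The links $D_1,\ldots,D_{k-1}$ lie in $Y\setminus\overline{U}$, so they are open in $X$. The closed sets $E=Y\setminus\bigcup_{i\geq k}D_i$ and $F=Y\setminus\bigcup_{i>k}D_i$ satisfy
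\[\bigcup_{i<k-1}D_i\ \subseteq\ E\ \subseteq\ \bigcup_{i<k}D_i\ \subseteq\ F\ \subseteq\ E\cup C_1.\]
These inclusions show that $D_1,\ldots,D_{k-1},\,C_1\setminus E,\,C_2\setminus F,\ldots,C_n\setminus F$ is a chain of $X$, as required.
\end{proof}

\subsection{Projective Homogeneity}

The following lifting property is a form of a result of Oversteegen and Tymchatyn \cite{OT}. The decomposition of $P$ into three closed sets in its proof goes back to Krasinkiewicz and Minc \cite{KM}.

\begin{lemma}\label{Lift}
For any surjections $p:P\rightarrow I$ and $\phi:I\rightarrow I$ and any $\varepsilon>0$, there is a surjection $v:P\rightarrow I$ with $d(p,\phi v)\leq\varepsilon$.
\end{lemma}

\begin{proof}
The surjections $\phi$ for which this holds, for all $p$ and $\varepsilon$, include the homeomorphisms and are closed under composition and uniform limits. They also include $\phi$ whenever they include $\phi\psi$ for some surjection $\psi$. By Lemma \ref{Zigzag}, we may thus assume that $\phi$ is a zigzag, with turning values $a<b$, and that $\varepsilon<\min(a,1-b)$. Set
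\[A=p^{-1}[0,a-\varepsilon]\subseteq F=p^{-1}[0,b]\qquad\text{and}\qquad B=p^{-1}[b+\varepsilon,1]\subseteq G=p^{-1}[a,1].\]
Suppose $K$ is a component of $F$ meeting $A$ and $L$ is a component of $G$ meeting $B$. As $A\cap G=\emptyset=B\cap F$, neither of $K$ and $L$ contains the other, so they are disjoint. Hence the intersection of the clopen subsets of $F$ containing $A$ misses the intersection of the clopen subsets of $G$ containing $B$. By compactness, there are disjoint sets $X_0\supseteq A$ and $X_2\supseteq B$ that are clopen in $F$ and $G$ respectively.

Let $X_1$ be the closure of $P\setminus(X_0\cup X_2)$, so that $a-\varepsilon\leq p\leq b+\varepsilon$ on $X_1$. Points of $X_0$ at which $p<b$ are interior to $X_0$ in $P$, so $p=b$ on $X_0\cap X_1$. Likewise $p=a$ on $X_1\cap X_2$. Let $\phi_0$, $\phi_1$ and $\phi_2$ be the inverses of $\phi$ on its three laps, defined on $[0,b]$, $[a,b]$ and $[a,1]$ respectively. Let $c:I\rightarrow[a,b]$ be the nearest point retraction. As $\phi_0(b)=\phi_1(b)$ and $\phi_1(a)=\phi_2(a)$, we obtain a map $v:P\rightarrow I$ with $d(p,\phi v)\leq\varepsilon$ by setting
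\[v=\phi_0p\ \text{ on }X_0,\qquad v=\phi_1cp\ \text{ on }X_1,\qquad v=\phi_2p\ \text{ on }X_2.\]
It is onto, because $P$ is connected, $v=0$ where $p=0$, and $v=1$ where $p=1$.
\end{proof}

We can now prove the third fact. Part (1) is due to Mioduszewski \cite{Mi}. Part (2) is due to Irwin and Solecki \cite{IS}, the case $X=P$ going back to Lewis \cite{Le} and Smith \cite{Sm}. The proof is an approximate back and forth argument, as in \cite{BK}, phrased in terms of shrinking closed relations, as in \cite{BM}.

\begin{theorem}\label{Projective}
Let $X$ be a non-degenerate chainable continuum.
\begin{enumerate}
\item There is a surjection from $P$ to $X$.
\item For any surjections $\rho,\pi:P\rightarrow X$ and $\varepsilon>0$, there is $h\in H$ with $d(\rho,\pi h)<\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be any non-degenerate chainable continuum. For surjections $p:P\rightarrow I$ and $q:Y\rightarrow I$ and $\gamma>0$, call
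\[R(p,q,\gamma)=\{(x,y)\in P\times Y:|p(x)-q(y)|\leq\gamma\}\]
a \emph{band}. Bands are closed and project onto both factors.

Given such a band and $\delta>0$, Lemma \ref{Factor} provides a surjective $\delta$-map $u:Y\rightarrow I$ and a surjection $\phi$ with $d(q,\phi u)\leq\gamma/3$. Lemma \ref{Lift} then provides a surjection $v:P\rightarrow I$ with $d(p,\phi v)\leq\gamma/3$. For small enough $\gamma'>0$, the uniform continuity of $\phi$ gives
\[R(v,u,\gamma')\subseteq R(p,q,\gamma),\]
while \eqref{Eta} shows that each section $\{y:(x,y)\in R(v,u,\gamma')\}$ has diameter at most $\delta$.

Iterating, we obtain inside any band a decreasing sequence of bands whose sections have diameters tending to $0$. By compactness, their intersection is closed and projects onto both factors, and its sections are singletons. So it is the graph of a surjection $P\rightarrow Y$, which proves (1). If $Y$ is also a pseudoarc, we can exchange the roles of $P$ and $Y$ at alternate steps. The intersection is then the graph of a homeomorphism.

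For (2), take a surjective $\varepsilon$-map $u:X\rightarrow I$, with $\eta$ as in \eqref{Eta}. We have just seen that the band $R(u\rho,u\pi,\eta)\subseteq P\times P$ contains the graph of some $h\in H$. Then $d(u\rho,u\pi h)\leq\eta$ and hence $d(\rho,\pi h)<\varepsilon$.
\end{proof}

\begin{remark}
Although we will not need this, the proof shows that any two pseudoarcs $P$ and $Y$ are homeomorphic \cite{Bi2}. It also gives homogeneity \cite{Bi1}. Indeed, given $x\in P$ and $y\in Y$, start from a band with $p(x)=0=q(y)$. In Lemma \ref{Factor}, take $a=y$ and use a chain from Proposition \ref{End}, so that $u(y)=0=\phi(0)$. In Lemma \ref{Zigzag} we can then take $\psi(0)=0$, and every lift constructed in Lemma \ref{Lift} vanishes where $p$ does, so $v(x)=0$. Thus all the bands contain $(x,y)$, and the resulting homeomorphism takes $x$ to $y$.
\end{remark}

\subsection{A Dense Conjugacy Class}\label{Dense}

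From here on we use only the statements of Propositions \ref{Fixed} and \ref{End} and Theorem \ref{Projective}. We give $P\times P$ the maximum metric.

\begin{lemma}\label{Wedge}
For any $f_0,f_1\in H$, there is a chainable continuum $W\subseteq P\times P$ that projects onto both factors and is mapped onto itself by $f_0\times f_1$.
\end{lemma}

\begin{proof}
By Proposition \ref{Fixed}, each $f_i$ has a fixed point $x_i$. Let
\[W=(P\times\{x_1\})\cup(\{x_0\}\times P).\]
This consists of two copies of $P$ meeting only at $w=(x_0,x_1)$, each of which is mapped onto itself by $f_0\times f_1$. By Proposition \ref{End}, these copies have $\delta$-chains $C_1,\ldots,C_m$ and $D_1,\ldots,D_n$ in which only $C_1$ and $D_1$ contain $w$. Then
\[C_m,\ \ldots,\ C_2,\ C_1\cup D_1,\ D_2,\ \ldots,\ D_n\]
is a $2\delta$-chain of $W$.
\end{proof}

\begin{theorem}\label{Main}
The group $H$ has a dense conjugacy class.
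\end{theorem}

\begin{proof}
Take $f_0,f_1\in H$ and $\varepsilon>0$. We first find $h\in H$ having a conjugate within $\varepsilon$ of $f_0$ and a conjugate within $\varepsilon$ of $f_1$.

Let $W$ be as in Lemma \ref{Wedge} and let $g=(f_0\times f_1)|_W$. Theorem \ref{Projective}(1) gives a surjection $\pi=(\pi_0,\pi_1):P\rightarrow W$. Applying Theorem \ref{Projective}(2) to $g\pi$ and $\pi$, we get $h\in H$ with $d(g\pi,\pi h)<\varepsilon$. (This is an approximate form of Lewis's lifting theorem \cite{Le}.) In coordinates, this says that
\[d(f_i\pi_i,\pi_ih)<\varepsilon\qquad\text{for }i=0,1.\]
Each $\pi_i:P\rightarrow P$ is a surjection, since $W$ projects onto both factors. By Theorem \ref{Projective}(2), applied to $\pi_i$ and the identity, $\pi_i$ is a uniform limit of elements of $H$. As $f_i$ is uniformly continuous, the strict inequality above persists when $\pi_i$ is replaced by a sufficiently close $\theta_i\in H$. Thus
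\[d(f_i,\theta_ih\theta_i^{-1})=d(f_i\theta_i,\theta_ih)<\varepsilon\qquad\text{for }i=0,1.\]

It follows that, for each non-empty open $O\subseteq H$, the open set $\bigcup_{\theta\in H}\theta O\theta^{-1}$ meets every non-empty open subset of $H$. Let $O$ range over a countable basis. By the Baire category theorem, these dense open sets have a common element, and its conjugacy class is dense.
\end{proof}

\end{document}
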